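# Exponential Law for the Height Clusters of BTW Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clusters formed by sites of equal height in the self-organised critical state of the BTW automaton are studied analytically. For every height and every dimension $d\ge2$, the cluster size is proved to have an exponential tail, uniformly in the size and shape of the lattice. For the maximal height, the number of clusters of size $s$ per site is proved to be $n_s=e^{-\kappa s+o(s)}$ with $0<\kappa<\infty$. The largest such cluster in the bulk of a box of side $L$ has $(d/\kappa+o(1))\ln L$ sites.

## I. Introduction

The sandpile automaton of Bak, Tang and Wiesenfeld (BTW) [1] is the standard example of self-organised criticality (SOC). Its steady state is uniform on the recurrent configurations [2], and these correspond to spanning trees [3]. The height probabilities on the square lattice are known exactly [4], and the steady state has an infinite-volume limit [5].

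The clusters of sites with a common height $k$ were studied by Bhowal Acharyya [6], by simulation on a $400\times400$ lattice. The clusters did not span the system. For $k=3$ their distribution was fitted by $n_s\propto s^{-1.5}e^{-0.045s}$, a form familiar from subcritical percolation.

On the square lattice the heights $k\le2$ are easy to treat. Given all other heights, each has conditional probability at most $1/2$, which is below the site percolation threshold. This argument fails for the maximal height, whose conditional probability can be one.

The rigorous bounds known to us for the maximal height come from avalanches, since a grain added to such a cluster topples all of it. For $d\ge3$ avalanches are finite [7] and obey power-law upper bounds [8,9]. For $d=2$, Bou-Rabee [10] recently proved that their radius exceeds $R$ with probability at most $C(\ln R)^{-a}$. This route cannot give exponential decay, because avalanches also obey power-law lower bounds [8]. Moreover, on the Bethe lattice the clusters of maximal height are themselves critical [11].

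Here we prove exponential decay for all heights on $\mathbb Z^d$, $d\ge 2$. For the maximal height we also prove that the decay constant exists and determines the size of the largest cluster. We borrow the counting behind Kesten's pattern theorem [12], the tree-graph method of Aizenman and Newman [13], the concatenation of clusters used in percolation [14], and edge-by-edge burning [15].

Section II describes the model and the known facts that we use. The theorems are stated and proved in section III, and section IV lists what remains open.

## II. The Model and Method

Let $\Lambda\subset\mathbb Z^d$ be finite, $d\ge2$. Grains are added at random sites. A site of height $z(x)\ge2d$ topples and sends one grain to each neighbour, and grains leaving $\Lambda$ are lost. The stable heights are $0,\dots,k_*$, where $k_*=2d-1$.

Let $\nu_\Lambda$ be the steady state and $\nu$ its translation-invariant weak limit along centred cubes [5]. Let $\mathcal C_k(x)$ be the nearest-neighbour cluster of sites of height $k$ containing $x$; it is empty if $z(x)\ne k$. We study the following quantities.

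- The number of clusters of size $s$ per site, $n_s^{(k)}=\nu(|\mathcal C_k(0)|=s)/s$.
- The size $L_k$ of the largest cluster of height $k$ when $\Lambda=\{1,\dots,L\}^d$.
- The size $L_k^{\rm bulk}$ of the largest of these clusters that contains a site at $\ell^\infty$-distance more than $(\ln L)^2$ from the complement of $\Lambda$.

We write $\partial A$ for the set of sites outside $A$ adjacent to $A$, and $e_1,\dots,e_d$ for the coordinate vectors. Constants $C$ depend only on $d$ and may change from line to line.

Let $G_\Lambda$ be the graph obtained by identifying all sites outside $\Lambda$ to one vertex, the sink. For a finite multigraph $H$, let $\tau(H)$ be its number of spanning trees. Contraction and deletion are written $H/A$ and $H-D$, and loops are discarded. Three known facts are needed.

**(F1) Burning [2,3].** Let $H$ have a sink. A function $f$ from the other vertices to $\{0,1,\dots\}$ is *burnable* if the vertices can be ordered, sink first, so that each other vertex $v$ has more than $f(v)$ edges to earlier ("burnt") vertices. There are exactly $\tau(H)$ burnable functions. Under $\nu_\Lambda$, the function $f=k_*-z$ is uniform among the burnable functions of $G_\Lambda$.

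**(F2) Kirchhoff and Rayleigh [16].** For connected $H$, let $P_H$ be the law of a uniform spanning tree $T$. Conditioning on $e\in T$ contracts $e$, and conditioning on $e\notin T$ deletes it. The probability $P_H(e\in T)$ is the effective resistance between the ends of $e$. It is therefore at least $1/\deg v$ for either end $v$, and it cannot increase when vertices are identified.

**(F3) Testing an edge [15].** Let $e$ join the sink to $v$. The burnable $f$ with $f(v)=0$ correspond, by restriction, to the burnable functions of $H/e$. Those with $f(v)\ge1$ correspond, by subtracting one at $v$, to the burnable functions of $H-e$. Both statements follow directly from the definition.

To *test* $v$ along $e$ is to reveal which case holds and pass to the new graph and function. If $f$ is uniform, then after any adaptive sequence of tests the current function is uniform on the current graph. The outcomes have the same law as the answers to the questions "is $e\in T$?".

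We also use the following consequence of (F1).

**Patching rule.** Let $f$ be burnable and let $g\ge0$ equal $f$ outside a set $S$ of sites. Suppose that, under $g$, one burnt vertex outside $S$ and adjacent to $S$ always suffices to burn all of $S$. Then $g$ is burnable.

Indeed, follow the order for $f$ until the first site of $S$ is due. That site has a burnt neighbour, so all of $S$ burns. The remaining vertices then burn in their old order.

## III. Results

**Theorem 1.** *For each $d\ge2$ there are finite constants $\chi$ and $C$ with the following properties.*

*(a) For every finite $\Lambda$, every $x\in\Lambda$, every height $k$ and every $s\ge1$,*
$$\nu_\Lambda(|\mathcal C_k(x)|\ge s)\le2e^{-s/(2\chi^2)}.\tag{1}$$
*The same bound holds for $\nu$.*

*(b) Let $1\le k\le k_*$. Then $n_s^{(k)}\ge e^{-Cs}$ for all large $s$. With probability tending to one as $L\to\infty$, we have $C^{-1}\ln L\le L_k\le C\ln L$.*

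Clusters of height zero are single sites [2], so they must be excluded from (b).

**Theorem 2.** *For each $d\ge2$ the limit*
$$\kappa=-\lim_{s\to\infty}\frac1s\ln n_s^{(k_*)}$$
*exists, and $0<\kappa<\infty$. Moreover $L_{k_*}^{\rm bulk}/\ln L\to d/\kappa$ in probability.*

### A. Heights on a connected set

Let $A$ be a finite connected set with a spanning tree $t$. The number $P_{G_\Lambda}(t\subset T)=\tau(G_\Lambda/A)/\tau(G_\Lambda)$ does not depend on $t$, and by (F2) it increases with $\Lambda$. Denote its limit by $w(A)$ or $w(t)$. Then
$$w(A\cup\{v\})\ge w(A)/(2d)\quad\text{for }v\in\partial A,\tag{2}$$
$$w(t)\le\prod_i w(t_i)\quad\text{if $t$ is an edge-disjoint union of trees }t_i,\tag{3}$$
$$\sum_{\gamma:\,x\to y}w(\gamma)\le1,\tag{4}$$
where the last sum is over self-avoiding paths. Inequalities (2) and (3) follow from (F2) by conditioning on one edge at a time. Inequality (4) holds because a tree contains only one path from $x$ to $y$.

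**Lemma 1.** *If $A\subset\Lambda$ is connected, then $\nu_\Lambda(z=k\text{ on }A)\le w(A)$ for every $k$.*

*Proof.* Take a burnable $f$ with the prescribed values on $A$. Define $f'$ on $G_\Lambda/A$ to be $0$ at the contracted vertex $a$ and equal to $f$ elsewhere.

In a burning order for $f$, replace the first site of $A$ by $a$ and omit the other sites of $A$. Then $a$ has an earlier neighbour, and no other vertex loses an edge to earlier vertices. So $f'$ is burnable. The map $f\mapsto f'$ is injective, and (F1) gives the bound. ∎

### B. Induced paths

Call a self-avoiding path *induced* if its sites are adjacent in $\mathbb Z^d$ only when they are consecutive. A shortest path inside a cluster is induced. The next lemma shows that spanning trees rarely contain long paths of this kind.

**Lemma 2.** *Let $a_n$ be the sum of $w(\gamma)$ over induced $n$-step paths from the origin, with $a_0=1$. Then $\chi:=\sum_{n\ge0}a_n<\infty$.*

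*Proof.* Let $\gamma$ be such a path. Consider three consecutive steps $p,q,p'$, with the middle step going from $u$ to $u+q$. Define a *move* at this step as follows.

- If some unit vector $b\perp q$ has $u+b\notin\gamma$ and $u+q+b\notin\gamma$, take the first such $b$ in a fixed order. Replace $q$ by the block $(b,q,-b)$.
- Otherwise, replace $(p,q,p')$ by the block $(q,p,-q,p,q)$.

We check the second case. Since $\gamma$ is induced, $b$ can fail only if $b=-p$ or $b=p'$. So in this case $d=2$ and $p=p'\perp q$. The new block visits
$$u-p,\quad u+q-p,\quad u+q,\quad u,\quad u+p,\quad u+q+p.$$
The sites $u+q-p$ and $u+p$ are not on $\gamma$, again because $\gamma$ is induced.

Thus each move keeps the endpoints and all old sites, and adds two new sites. It takes place inside the cube $u+\{-1,0,1\}^d$. Choose greedily $N=\lfloor(n-2)/5^d\rfloor$ steps whose cubes are disjoint. Making the moves at any subset $J$ of $j$ of these steps gives a self-avoiding path $\gamma_J$. By (2),
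$$w(\gamma_J)\ge(2d)^{-2j}w(\gamma).$$

Call three consecutive steps of the form $(b,q,-b)$ a U-turn. The path $\gamma$ has none. Every U-turn of $\gamma_J$ therefore overlaps a new block, so there are at most $7j$ of them.

Each block begins with a U-turn. Hence $(\gamma,J)$ is recovered from $\gamma_J$ by labelling each U-turn as the start of a short block, the start of a long block, or neither. At most $3^{7j}$ pairs $(\gamma,J)$ give the same path.

Summing over these pairs, and applying (4) to each possible endpoint, gives
$$\binom Nj(2d)^{-2j}a_n\le3^{7j}(2n+1)^d.$$
Put $K=3^7(2d)^2$ and $j=\lfloor N/(2K)\rfloor$. For large $n$ we have $\binom Nj\ge(N/j)^j\ge(2K)^j$. Hence $a_n\le(2n+1)^d2^{-j}$, and $j$ grows linearly with $n$. ∎

### C. Proof of Theorem 1

(a) Suppose that $x_1,\dots,x_m\in\mathcal C_k(x)$. Join $x$ to $x_1$ by a shortest path in the cluster. For $i=2,\dots,m$, join $x_i$ to the tree already built by a shortest path in the cluster. At the point of attachment, split one of the $2i-3$ existing paths into two. Paths of length zero are allowed.

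The result is a tree on which $z=k$. It is an edge-disjoint union of $2m-1$ induced paths, arranged in one of $(2m-3)!!$ branching patterns, where $(-1)!!=1$.

By Lemma 1 and (3), the probability that $z=k$ on a given such tree is at most the product of the weights of its paths. Summing over the paths, from the leaves towards $x$, gives
$$\langle|\mathcal C_k(x)|^m\rangle\le(2m-3)!!\,\chi^{2m-1}.$$
Since $\sum_{m\ge1}(2m-3)!!\,y^m/m!=1-\sqrt{1-2y}$ for $0\le y\le\frac12$, we obtain
$$\big\langle e^{|\mathcal C_k(x)|/(2\chi^2)}\big\rangle\le1+\chi^{-1}\le2.$$
Markov's inequality gives (1). The event in (1) depends on finitely many sites, so the bound passes to $\nu$.

(b) The upper bound on $L_k$ follows from (1) by a union bound.

For the lower bounds, take $S=[0,s+1]\times[-1,1]^{d-1}$. Put height $k$ on $e_1,2e_1,\dots,se_1$ and height $k_*$ on the surrounding shell. The shell is connected and burns as soon as one outside neighbour is burnt. Since $k\ge1$, the segment then burns from one end.

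By the patching rule, this pattern has conditional probability at least $(2d)^{-|S|}\ge e^{-Cs}$, given all heights outside $S$. Consequently
$$\nu(|\mathcal C_k(0)|\ge s)\ge e^{-Cs}.\tag{5}$$
For $k<k_*$ the cluster has exactly $s$ sites, which gives the bound on $n_s^{(k)}$. For $k=k_*$ that bound is contained in Theorem 2, whose proof uses only (1) and (5) from this subsection.

Finally, let $s=\lceil c\ln L\rceil$. The box contains at least $L^d/(Cs)$ disjoint translates of $S$. The probability that none carries the pattern is at most $(1-e^{-Cs})^{L^d/(Cs)}$, which tends to zero if $c$ is small. ∎

### D. Weights for clusters of maximal height

From now on $\mathcal C=\mathcal C_{k_*}$ and $p_s=\nu(|\mathcal C(0)|=s)$. These are the clusters of the set $\{f=0\}$.

Let $s$ be large and put $r=\lfloor s/\ln^2s\rfloor$. For a connected set $A$ of $s$ sites, let $U=U(A)$ be its bounding box enlarged by $r$ on every side. We regard $U$ as a graph with its lattice edges.

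Fix $u\in\partial A$. Choose a spanning tree $t$ of $A$, and a set $D$ consisting of one edge to $A$ from each site of $\partial A\setminus\{u\}$. Define
$$E(A,u)=\{t\subset T,\ D\cap T=\emptyset\},$$
$$W(A,u)=P_U(E(A,u))=\frac{\tau(U/A-D)}{\tau(U)}.$$
The weight $W$ does not depend on the choices of $t$ and $D$, and it is invariant under lattice symmetries.

Say that a finite connected multigraph $H$ *extends* $U$ if it contains $U$ as a subgraph and its other edges meet $U$ only on the faces of $U$.

**Lemma 3.** *If $H$ extends $U(A)$, then*
$$e^{-Cs/\ln s}\,W(A,u)\le P_H(E(A,u))\le e^{Cs/\ln s}\,W(A,u).$$

*Proof.* Put $H'=H/A-D$, $U'=U/A-D$ and $V=A\cup\partial A$. The faces of $U$ form a connected set, so $H'$ is connected exactly when $U'$ is. If both are disconnected, both probabilities vanish. Assume that they are connected.

Let $(K,K_0)$ be either $(H,U)$ or $(H',U')$. In the first case let $o$ be a site of $A$ and $S=V\setminus\{o\}$. In the second let $o$ be the contracted vertex and $S=\partial A$. For $\phi\in\mathbb R^S$ define
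$$q_K(\phi)=\min\Big\{\sum_{xy\text{ edge of }K}(h(x)-h(y))^2:\ h|_S=\phi,\ h(o)=0\Big\},$$
and define $q_{K_0}$ in the same way.

These forms are Schur complements of Laplacians. By the matrix-tree theorem, $\tau(K)$ equals $\det q_K$ times the determinant of the Laplacian block outside $S\cup\{o\}$. That block is the same for $H$ and $H'$, and likewise for $U$ and $U'$. Therefore
$$\frac{P_H(E(A,u))}{W(A,u)}=\frac{\det q_{H'}/\det q_{U'}}{\det q_H/\det q_U}.$$
It suffices to prove in both cases that
$$0\le\ln\frac{\det q_K}{\det q_{K_0}}\le\frac{Cs}{\ln s}.\tag{6}$$

Clearly $q_{K_0}\le q_K$. Extending $\phi$ by zero gives $q_K(\phi)\le4d|\phi|^2$. The Cauchy–Schwarz inequality along paths to $o$ gives $|\phi|^2\le|U|^2q_{K_0}(\phi)$. So all eigenvalues of $q_K$ relative to $q_{K_0}$ lie in $[1,4d|U|^2]$, where $|U|\le(3s)^d$. We show that almost all of them are close to one.

Let $\delta(x)$ be the $\ell^\infty$-distance from $x$ to the bounding box of $A$, and put $\ell=\lfloor s/\ln^3s\rfloor$. Tile $\mathbb Z^d$ by cubes of side $\ell$, and mark the tiles that meet $\{r/4\le\delta\le3r/4\}$. The marked tiles lie in $U\setminus V$, and there are at most $(3s/\ell)^d$ of them.

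The minimiser $h$ for $q_{K_0}(\phi)$ is linear in $\phi$. Restrict to those $\phi$ for which $h$ has mean zero on every marked tile. They form a subspace of codimension at most $(3s/\ell)^d$. On this subspace, the Poincaré inequality in each tile gives
$$\sum_{x\text{ in marked tiles}}h(x)^2\le C\ell^2q_{K_0}(\phi).$$

Let $\psi=\min\{1,\max\{0,2-3\delta/r\}\}$ on $U$, and $\psi=0$ off $U$. Then $\psi h$ is admissible for $q_K(\phi)$ and has no energy on edges outside $K_0$. The function $\psi$ changes by at most $3/r$ along an edge, and changes only on edges with both ends in marked tiles. The product rule and the triangle inequality give
$$\sqrt{q_K(\phi)}\le(1+C\ell/r)\sqrt{q_{K_0}(\phi)}.$$

By the min–max principle, all but $(3s/\ell)^d$ of the relative eigenvalues are at most $(1+C\ell/r)^2$. Since $|S|\le(2d+1)s$, the logarithm in (6) is at most
$$Cs\ell/r+C(s/\ell)^d\ln s\le Cs/\ln s.\qquad∎$$

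Now define
$$Z_s=\sum_{A\ni0,\ |A|=s}\ \sum_{u\in\partial A}W(A,u),\qquad \kappa=-\limsup_{s\to\infty}\frac1s\ln Z_s,$$
where $A$ runs over connected sets. We shall show that this is the constant of Theorem 2.

**Lemma 4.** *If $x+[-2s,2s]^d\subset\Lambda$, then $\nu_\Lambda(|\mathcal C(x)|=s)\le e^{Cs/\ln s}Z_s$. The same bound holds for $p_s$.*

*Proof.* Suppose $\mathcal C(x)=A$, so that $f=0$ on $A$ and $f\ge1$ on $\partial A$. Fix a burning order. The first site $u$ of $A\cup\partial A$ in this order belongs to $\partial A$. Let $D$ be the edge set chosen for $(A,u)$.

Define $f'$ on $G_\Lambda/A-D$ to be $0$ at the contracted vertex, $f-1$ on $\partial A\setminus\{u\}$, and $f$ elsewhere. Placing the contracted vertex immediately after $u$ shows that $f'$ is burnable. For fixed $(A,u)$ this map is injective. Hence
$$\nu_\Lambda(\mathcal C(x)=A)\le\sum_{u\in\partial A}P_{G_\Lambda}(E(A,u)).$$
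Apply Lemma 3 and sum over $A$. ∎

There are at most $C^s$ sets $A$ in $Z_s$, so $\kappa>-\infty$. Clusters are finite by (1), so (5) and Lemma 4 give $\kappa<\infty$.

### E. Building large clusters

**Lemma 5.** *Let $\kappa'>\kappa$ and let $n\ge n_0(d,\kappa')$. Suppose that $\Lambda$ contains $R$ disjoint cubes of side $20n$. The probability that none of them contains a connected set of $n$ sites of maximal height is at most $(1-e^{-\kappa'n})^R$.*

*Proof.* We explore $f$ by the tests of (F3). As long as no unvisited cube is adjacent to the current sink, test along any edge at the sink.

Suppose that an edge $e$ joins the sink to a site $x$ of an unvisited cube $Q$. Test $x$. Then repeatedly test the untested sites of $Q$ adjacent to sites of $Q$ that have joined the sink. This reveals the component of $x$ in $\{f=0\}\cap Q$. Declare $Q$ visited, and call the visit a success if the component has at least $n$ sites.

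The current graph stays connected and loses an edge at each test, so every cube is eventually visited. When a visit begins, no edge with an end in $Q$ has been tested. It suffices to show that each visit succeeds with conditional probability at least $e^{-\kappa'n}$. Let $H$ be the current graph at the start of the visit. After reflections we may assume that $x+[0,10n]^d\subset Q$.

*A family of pieces.* Fix a large $s\le n$. Translate each pair $(A,u)$ in $Z_s$ so that $0$ is a site of $A$ with smallest first coordinate. At most $s$ pairs have the same image. Choose a site $y\in A$ with largest first coordinate.

There are at most $(2s+1)^{2d}$ values of $(y,u)$. Hence there is a family $\mathcal A$ of distinct translated sets, with common $y$ and $u$, such that
$$\sum_{A\in\mathcal A}W(A,u)\ge\frac{Z_s}{s(2s+1)^{2d}}.\tag{7}$$
Reflecting the family, we may assume that all coordinates of $y$ are nonnegative.

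*A chain of pieces.* Put $M=\lceil n/s\rceil$ and
$$x_1=x+2s(1,\dots,1),\qquad x_{i+1}=x_i+y+(2r+1)e_1.$$
For $A_1,\dots,A_M\in\mathcal A$, the boxes $x_i+U(A_i)$ are disjoint and lie in $Q$.

Join $x_i+y$ to $x_{i+1}$ by a straight segment, for $i<M$. Join $x$ to $x_1$ by a shortest path whose steps in direction $e_1$ come last. Let $X$ be the union of these connecting paths and the sets $x_i+A_i$. Put
$$B=\bigcup_{i=1}^M\Big(x_i+\big(\partial A_i\setminus\{u,\,-e_1,\,y+e_1\}\big)\Big).$$
Then $B$ is disjoint from $X$. Consider the event
$$F(A_1,\dots,A_M)=\{f=0\text{ on }X,\ f\ge1\text{ on }B\}.$$

This event implies success. Different sequences give disjoint events. Indeed, $x_i+A_i$ is the component of $x_i$ in $\{f=0\}$ after removal of the three fixed sites $x_i+u$, $x_i-e_1$ and $x_i+y+e_1$.

*The probability of a chain.* Test the sites of $X$ outwards from the sink, and then the sites of $B$. By (F3), the conditional probability of $F(A_1,\dots,A_M)$ equals the $P_H$-probability that

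1. $T$ contains the chosen spanning trees of the pieces and avoids the chosen edges from $B$ to the pieces;
2. $T$ contains $e$ and the edges of the connecting paths.

Condition 1 is implied by the $M$ events $E(x_i+A_i,x_i+u)$. Conditioning on the first $i-1$ of these gives a graph that extends $x_i+U(A_i)$. By Lemma 3, condition 1 therefore has probability at least
$$\prod_{i=1}^M e^{-Cs/\ln s}\,W(A_i,u).$$

Given condition 1, impose the edges in condition 2 one at a time, outwards from the sink. None has been deleted, and none closes a cycle. The far end of each is a single site or a contracted piece, so it has degree at most $2ds$. By (F2), each edge is present with conditional probability at least $1/(2ds)$. There are at most $1+2ds+M(2r+1)$ such edges.

Sum over the sequences, and use (7) and $r\ln s\le s/\ln s$. The success probability is at least
$$(2ds)^{-1-2ds}\big(e^{-Cs/\ln s}Z_s\big)^{\lceil n/s\rceil}.$$
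Take $\kappa<\kappa''<\kappa'$. By the definition of $\kappa$, we can fix $s$ with $e^{-Cs/\ln s}Z_s\ge e^{-\kappa''s}$. The last display then exceeds $e^{-\kappa'n}$ for all large $n$. ∎

The last lemma adjusts a cluster to a prescribed size.

**Lemma 6.** *For all $s\ge1$ and $j\ge4$, we have $p_{s+j}\ge e^{-Cj}p_s$.*

*Proof.* Work in a large cube $\Lambda$, and suppose that $A=\mathcal C(0)$ has $s$ sites. Let $v$ be its lexicographically last site, and use coordinates centred at $v$. Define
$$X=\{e_1,2e_1,\dots,(j-1)e_1,\ (j-1)e_1+e_2\},\qquad Y=\partial X\setminus\{v\},$$
$$\Gamma=\big([2,j+1]\times[-3,3]^{d-1}\big)\setminus(X\cup Y),\qquad S=X\cup Y\cup\Gamma.$$
Let $g=0$ on $X\cup\Gamma$, $g=1$ on $Y$, and $g=f$ elsewhere. We check the patching rule. Below, $b$ and $b'$ denote unit vectors perpendicular to $e_1$.

The set $\Gamma$ is connected: from any of its sites one can move away from the axis to a lateral face, and then to the far end face. So each of $X$ and $\Gamma$ burns completely once one of its sites burns.

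If $\Gamma$ burns, then $je_1$ has two burnt neighbours, so it burns and ignites $X$. If $X$ burns, then $(j-2)e_1+e_2$ has two burnt neighbours, so it burns and ignites $\Gamma$.

Once both are burnt, every site of $Y$ with first coordinate at least $2$ burns, since it has a neighbour in each. The remaining sites $e_1+b$ then burn from $e_1$ and $2e_1+b$.

It remains to see that any vertex of $\partial S$ ignites $X$ or $\Gamma$. If it is not adjacent to $\Gamma$, it must be $v$ or a neighbour of some $e_1+b$. The neighbours of $e_1+b$ outside $S$ are $b$ and the sites $e_1+b+b'$ with $b'\ne-b$. The latter are adjacent to $2e_1+b+b'\in\Gamma$. The site $b$ ignites $v$, because $g(v)=0$, and $v$ ignites $X$. Hence $g$ is burnable.

No site of $\Gamma$ is adjacent to $A\cup X$, so the new cluster is exactly $A\cup X$. Its two sites with largest first coordinate determine $v$, and hence $S$. Each $g$ thus comes from at most $(2d)^{|S|}\le e^{Cj}$ functions $f$. This proves the inequality in $\Lambda$, and it passes to the limit $\nu$. ∎

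### F. Proof of Theorem 2

Lemma 4 gives $p_s\le e^{-\kappa s+o(s)}$. Lemma 5 with $R=1$, together with translation invariance, gives
$$\nu(|\mathcal C(0)|\ge n)\ge(20n)^{-d}e^{-\kappa'n}$$
for every $\kappa'>\kappa$ and all large $n$. Comparison with (1) shows that $\kappa\ge1/(2\chi^2)>0$. Summing the upper bound on $p_s$ now gives
$$\nu(|\mathcal C(0)|\ge n)=e^{-\kappa n+o(n)}.\tag{8}$$

Fix a small $\varepsilon>0$. By (8), the sum of $p_{s'}$ over $(1-2\varepsilon)s\le s'\le(1-\varepsilon)s$ is $e^{-\kappa(1-2\varepsilon)s+o(s)}$. For large $s$, some such $s'$ therefore has $p_{s'}\ge e^{-\kappa s}$. Lemma 6 then gives $p_s\ge e^{-(\kappa+2C\varepsilon)s}$. Since $\varepsilon$ is arbitrary,
$$n_s^{(k_*)}=p_s/s=e^{-\kappa s+o(s)}.$$

We turn to the largest cluster. By (1), with probability tending to one there is no cluster larger than $C\ln L$. For smaller sizes, Lemma 4 applies at every bulk site. Hence
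$$\nu_\Lambda\Big(L_{k_*}^{\rm bulk}\ge(1+\varepsilon)\frac d\kappa\ln L\Big)\le o(1)+L^d\,L^{-d(1+\varepsilon)+o(1)}\longrightarrow0.$$

For the lower bound, put $n=\lceil(1-\varepsilon)(d/\kappa)\ln L\rceil$ and $\kappa'=(1+\varepsilon)\kappa$. The bulk contains $R=L^{d-o(1)}$ disjoint cubes of side $20n$. By Lemma 5,
$$\nu_\Lambda\big(L_{k_*}^{\rm bulk}<n\big)\le\exp\big(-Re^{-\kappa'n}\big)=\exp\big(-L^{d\varepsilon^2-o(1)}\big)\longrightarrow0.\qquad∎$$

## IV. Concluding Remarks

The height clusters of the BTW automaton are strictly subcritical in every dimension $d\ge2$, although the same state supports avalanches with power-law tails. This proves the exponential decay and the absence of spanning clusters observed in [6]. The lattice enters through its elementary squares: a shortest path in a cluster makes no U-turn around one, whereas a long path in the spanning tree is very unlikely to be induced. The Bethe lattice has no squares, which is consistent with its critical clusters [11].

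Some questions remain open. The lower bound on $\kappa$ obtained from Lemma 2 is far below the fitted value $0.045$. The error term $o(s)$ is too large to test the fitted exponent $1.5$. For $1\le k<k_*$ we have exponential bounds on both sides, but not the existence of the decay constant. Finally, the constant $d/\kappa$ is proved only when clusters lying entirely in a boundary layer of width $(\ln L)^2$ are left out; the order $\ln L$ holds without this restriction.
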